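\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\title{Twistor lifts and integrability beyond $4$-symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hp}{\hat{\mathfrak{p}}}
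\newcommand{\hk}{\hat{\mathfrak{k}}}
\newcommand{\hs}{\hat{\mathfrak{s}}'}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}
\maketitle

\section{Introduction}

H\'elein--Romon \cite{HelRom} discovered that Hamiltonian stationary
Lagrangian surfaces in a symmetric K\"ahler--Einstein surface are
governed by a loop of flat connections, an instance of the second
elliptic system of Terng \cite{Ter}.  Burstall--Khemar
\cite[Theorem~4.1]{BurKhe} (see also \cite{Khe1}) identified the
solutions of that system with the vertically harmonic twistor lifts
that take values in a locally $4$-symmetric subbundle of the twistor
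space of a symmetric space.  Khemar \cite{Khe2} went on to treat
$k$-symmetric spaces and systems of all orders.  In all this work the
flat connections come from an automorphism of finite order given at
the outset.  However, vertical harmonicity makes sense over any
Riemannian manifold, and our aim is to find out when it is integrable.

Local $4$-symmetry means that the curvature tensor $R$ is parallel and
that $j\cdot R=R$ for each complex structure $j$ in the subbundle.  We
first show that a loop of flat connections exists as soon as $R$ is
parallel and $j\cdot R$ is \emph{independent of $j$}
(Theorem~\ref{th:lax}).  The Lie algebra now varies with the spectral
parameter.  This extends the theorem of Burstall--Khemar and gives new
examples for every irreducible symmetric space.  The simplest are the
Hamiltonian stationary Lagrangian surfaces in a product of surfaces of
\emph{different} constant curvatures, such as $S^2\times H^2$ or
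$S^2\times\R^2$.

We then prove that the new condition is the right one
(Theorem~\ref{th:main}).  For an irreducible twistor bundle over an
arbitrary Riemannian manifold, a single Lax connection that is
non-solvable in a suitable sense, even one without a spectral
parameter, forces the condition to hold.  The one exception is the
twistor space of a hyperk\"ahler manifold, where the vertical equation
is that of harmonic maps into $S^2$.  The proof follows the
prolongation method of Wahlquist--Estabrook \cite{WahEst}.  It uses
Marvan's characteristic element \cite{Mar}, a graded Lie algebra built
from its local part in the manner of Kac \cite{Kac}, and the holonomy
theorem of Simons \cite{Sim}.

\section{Twistor bundles}
\label{sec:bundles}

Let $N$ be a connected Riemannian manifold of even dimension and
$J(N)=\{j\in\so(TN):j^2=-1\}$ its twistor space.  Our results are
local on $N$, so we take $N$ simply connected.  A \emph{twistor
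bundle} is a subbundle $Z\subset J(N)$ that is preserved by parallel
transport and whose fibres are compact, connected, totally geodesic
submanifolds, of positive dimension, of the fibres of $J(N)$.

Fix $j_0\in Z_x$, set $\p=T_xN$ and let $\p^\pm\subset\p^\C$ be the
$\pm i$-eigenspaces of $j_0$.  Write $\theta$ for the action of $j_0$
on tensors.  There is a Lie triple system $\m\subset\so(\p)$,
anti-commuting with $j_0$, such that
\[
Z_x=\{e^Uj_0e^{-U}=j_0e^{-2U}:U\in\m\}.
\]
Put $\s=[\m,\m]\oplus\m$ and let $K$ be the group generated by
$\exp\s$ and the holonomy group.  Then $K$ acts transitively on $Z_x$,
with stabiliser $H$, say.  Its Lie algebra $\k=\h\oplus\m$ is
$\theta$-stable and has $\s$ as an ideal.

The frame bundle of $N$ reduces to a principal $K$-bundle $F$ with
$Z=F/H$.  We view $X\in\p$ and $\xi\in\k$ as horizontal and vertical
vector fields on $F$, so that $[\xi,X]=\xi X$ and $[X,Y]=-R(X,Y)$.
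Here $R$ is a function from $F$ to the space $\cR$ of algebraic
curvature tensors with values in $\k$.  Its derivatives along $X$ and
$\xi$ are $\nabla_XR$ and $-\xi\cdot R$.  By pair symmetry, elements
of $\cR$ may also be regarded as symmetric bilinear forms on $\k$.

Call $Z$ \emph{admissible} if
\begin{equation}
\label{eq:adm}
\nabla R=0,\qquad \s\cdot R=0.
\end{equation}
The second equation says that $j\cdot R$ is the same for all
$j\in Z_x$.  By comparison, $Z$ is locally $4$-symmetric when
$\nabla R=0$ and $j\cdot R=R$ for all $j\in Z$
\cite[Theorem~3.1]{BurKhe}.

Call $Z$ \emph{irreducible} if there is no open subset of $N$ over
which $TN$ has a proper, non-zero, parallel subbundle stable under all
$j\in Z$.  Then $K$ and $j_0$ together act irreducibly on $\p$, and
continue to do so when $N$ is shrunk.  Set $\s'=[\s,\s]$.

\begin{lemma}
\label{lem:str}
Let $Z$ be irreducible and $R\neq0$.
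\begin{enumerate}
\item The centre of $\s$ is either zero or spanned by some $z\in\m$
with $z^2=-1$.  Such a $z$ is central in $\k$ and annihilates $\cR$.
\item If $\s'\neq0$, then $\s'\p=\p$.
\item Either $K$ is irreducible on $\p$, or $\p=\p_1\oplus\p_2$ with
$K$-irreducible summands exchanged by $j_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The centre of $\s$ lies in $\m$ and is an abelian ideal of the compact
Lie algebra $\k$, so it is central in $\k$.  A product of two of its
elements is symmetric and commutes with $K$ and $j_0$, so it is
scalar.  This gives (1).  The common kernel of $\s'$ is stable under
$K$ and $j_0$, which gives (2).

If $\p_1\neq\p$ is $K$-irreducible, then $\p=\p_1\oplus j_0\p_1$.  Put
$\p_2=\p_1^\perp$ and let $\k_i=\k\cap\so(\p_i)$.  By the Bianchi
identity, each $r\in\cR$ is a sum $r_1+r_2$, where $r_i$ is a
curvature tensor on $\p_i$ with values in $\k_i$.  Since $R\neq0$,
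some $\k_i$ is non-zero.  Thus $\p_1\not\cong\p_2$ and
$j_0\p_1=\p_2$.
\end{proof}

In particular, $K$ is compact.  We call the second alternative in (3)
the \emph{split} case and keep the notation $\k_i$, $r_i$.  In that
case $\xi-\theta\xi\in\m$ for $\xi\in\k_i$, whence
$[\k_i,\k_i]\subset\s'$.

Here are the basic split examples.  Let $M$ be an irreducible
symmetric space with curvature tensor $R^M\neq0$ and connected
holonomy group $K_M$.  For $a\in\R$, let $M_a$ be the simply connected
symmetric space with curvature tensor $aR^M$.  Over $M_a\times M_b$,
the complex structures
\[
\begin{pmatrix}0&-g^{-1}\\ g&0\end{pmatrix},\qquad g\in K_M,
\]
form the fibre of an admissible twistor bundle $Z_{a,b}(M)$.  It is
locally $4$-symmetric only when $a=b$.

\begin{prop}
\label{pr:list}
An irreducible admissible twistor bundle is either locally
$4$-symmetric or locally isomorphic to some $Z_{a,b}(M)$ with
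$a\neq b$.
\end{prop}
\begin{proof}
A $K$-invariant element of $\cR$ supported on a $K$-irreducible
subspace is the curvature tensor of an Einstein symmetric space, and
so vanishes if its scalar curvature does.  Such tensors are therefore
determined by their scalar curvature.

Now $R$ and $\theta R$ are $K$-invariant, so they coincide if $K$ is
irreducible.  In the split case, $R_1$ and $\theta R_2$ are multiples
of the curvature tensor of one irreducible symmetric space $M$.  The
identity component of the stabiliser of $R^M$ is $K_M$, so
$K=K_M\times K_M$.
\end{proof}

\section{A loop of flat connections}
\label{sec:loop}

Let $j:\Sigma\to Z$ be a map of a Riemann surface with projection
$\phi:\Sigma\to N$.  As in \cite{BurKhe}, $j$ is a \emph{twistor lift}
if $j\circ\d\phi=\d\phi\circ J^\Sigma$, and is \emph{vertically
harmonic} if $[\nabla^*\nabla j,j]=0$ (compare \cite{Woo}).

Lift $j$ locally to $F$ and pull back the solder and connection forms.
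This gives a $1$-form $\alpha=\alpha_0+\alpha_2+\alpha_1+\alpha_{-1}$
with components in $\h$, $\m$, $\p^+$ and $\p^-$.  Twistor lifts are
the maps with $\alpha_1^{0,1}=0$.  For such a map, take a holomorphic
coordinate $w$ and write
\[
\alpha(\partial_w)=X+A+U,\qquad X\in\p^+,\ A\in\h^\C,\ U\in\m^\C.
\]
With $D=\partial_w+A$ and $\bar D=\partial_{\bar w}+\bar A$, the
structure equations of $N$ read
\begin{subequations}
\label{eq:str}
\begin{gather}
\bar DX=U\bar X,\qquad D\bar X=\bar UX,\label{eq:stra}\\
\partial_w\bar A-\partial_{\bar w}A+[A,\bar A]+[U,\bar U]
=R(X,\bar X)_\h,\label{eq:strb}\\
D\bar U-\bar DU=R(X,\bar X)_\m.\label{eq:strc}
\end{gather}
\end{subequations}
Since $\nabla j$ corresponds to $[\alpha_2,j_0]$, the map $j$ is
vertically harmonic exactly when
\[
T:=D\bar U+\bar DU
\]
vanishes.

In the $4$-symmetric case the right side of \eqref{eq:strc} is zero.
In general, we absorb it by deforming the curvature.  For $r\in\cR$
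and $\lambda\in\C^\times$, set
\begin{equation}
\label{eq:rl}
r_\lambda=\tfrac{1+c}{2}\,r+\tfrac{1-c}{2}\,\theta r,
\qquad c=c(\lambda)=\half(\lambda^2+\lambda^{-2}).
\end{equation}
Note that $c\neq\pm1$ when $\lambda^4\neq1$ and that, for
$X\in\p^+$, $\bar Y\in\p^-$,
\begin{equation}
\label{eq:r11}
r_\lambda(X,\bar Y)=r(X,\bar Y)_\h+c\,r(X,\bar Y)_\m.
\end{equation}

Suppose that $Z$ is admissible.  Then $R$ is constant on $F$ and each
$R_\lambda$ is a $K$-invariant curvature tensor with values in
$\k^\C$.  So the bracket $[X,Y]_\lambda=-R_\lambda(X,Y)$ on $\p^\C$,
together with the action of $\k$, makes $\k^\C\oplus\p^\C$ into a Lie
algebra $\g_\lambda$.  Consider the $\g_\lambda$-valued $1$-form
\[
\alpha_\lambda=\lambda^2\alpha_2^{1,0}+\lambda\alpha_1^{1,0}+\alpha_0
+\lambda^{-1}\alpha_{-1}^{0,1}+\lambda^{-2}\alpha_2^{0,1}
\]
and evaluate its curvature on $(\partial_w,\partial_{\bar w})$.  The
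$\p$-component is
\[
\lambda^{-1}(D\bar X-\bar UX)+\lambda(U\bar X-\bar DX),
\]
which vanishes by \eqref{eq:stra}.  The $\h$-component vanishes by
\eqref{eq:strb} and \eqref{eq:r11}.  By \eqref{eq:strc}, the
$\m$-component is
\[
\lambda^{-2}D\bar U-\lambda^2\bar DU-c\,R(X,\bar X)_\m
=\half(\lambda^{-2}-\lambda^2)T.
\]
We have proved:

\begin{thm}
\label{th:lax}
Let $Z$ be an admissible twistor bundle and $j:\Sigma\to Z$ a map.
Then $j$ is a vertically harmonic twistor lift if and only if its
local frames satisfy
\begin{enumerate}
\item $\alpha_1^{0,1}=0$;
\item $\d\alpha_\lambda+\half[\alpha_\lambda\wedge\alpha_\lambda]_\lambda=0$
for all $\lambda\in\C^\times$.
\end{enumerate}
It suffices to have \textup{(2)} for one $\lambda$ with
$\lambda^4\neq1$.
\end{thm}

When $\theta R=R$, the algebra $\g_\lambda$ is constant and this is
\cite[Theorem~4.1]{BurKhe}.  In general, the adjoint representation
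turns $\alpha_\lambda$ into a matrix-valued Laurent polynomial in
$\lambda$.

\section{Lax connections}
\label{sec:lax}

Now let $Z$ be any twistor bundle.  A \emph{Lax connection} consists
of a complex vector bundle $E\to Z$ of finite rank, a connection
$\nabla^E$, and a bundle map $\eta$ from the vertical bundle
$F\times_H\m$ to $\End(E)$, such that
\begin{equation}
\label{eq:lax}
j^*\nabla^E+\eta(\alpha_2^{1,0})-\eta(\alpha_2^{0,1})
\end{equation}
is flat for every locally defined vertically harmonic twistor lift
$j$.  The corresponding ansatz for sigma models is studied in
\cite{Moh}.  Each $\alpha_\lambda$ gives a Lax connection on
$F\times_H\g_\lambda$, with $\eta=\half(\lambda^2-\lambda^{-2})\ad$.
The eigenvalues of $\eta$ are gauge invariant, so $\lambda$ cannot be
gauged away.

\begin{rem}
The shape of \eqref{eq:lax} is forced by conformal invariance.
Suppose that a connection form is assigned to each twistor lift,
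naturally under holomorphic changes of coordinate, with coefficients
that are smooth functions of a finite jet of the lift.  Homogeneity
under $w\mapsto tw$, $t\in\C^\times$, makes the coefficient of $\d w$
linear in $(X,U)$ and that of $\d\bar w$ linear in $(\bar X,\bar U)$.
This is \eqref{eq:lax}.
\end{rem}

Pull $E$ back to $F$ and let $L_X$, $L_\xi$ be the covariant
derivatives along $X\in\p^\C$, $\xi\in\k^\C$.  For $U\in\m^\C$, put
$L_U^\pm=L_U\pm\eta(U)$.  The operators $L_\xi$, $\xi\in\h$, act on
all of these by commutator as $\h$ acts on their subscripts.

\begin{lemma}
For $X\in\p^+$, $\bar Y\in\p^-$ and $U,W\in\m^\C$, a Lax connection
satisfies
\begin{subequations}
\label{eq:rel}
\begin{gather}
[L_U^+,L_W^-]=L_{[U,W]},\qquad [L_U^-,L_X]=L_{UX},\qquad
[L_U^+,L_{\bar Y}]=L_{U\bar Y},\label{eq:rela}\\
[L_X,L_{\bar Y}]=-L_{R(X,\bar Y)}.\label{eq:relb}
\end{gather}
\end{subequations}
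\end{lemma}
\begin{proof}
By \eqref{eq:str}, the curvature of \eqref{eq:lax} along any twistor
lift is
\begin{multline*}
([L_X,L_{\bar X}]+L_{R(X,\bar X)})+([L^+_U,L_{\bar X}]-L_{U\bar X})\\
-([L^-_{\bar U},L_X]-L_{\bar UX})
+([L^+_U,L^-_{\bar U}]-L_{[U,\bar U]})-\eta(T).
\end{multline*}
So \eqref{eq:rel} follows by polarisation, once we know that every
$(X,U)$ at every point is attained, up to a positive factor, by a
local solution.

For this, write $j=(x,y)$ in a local trivialisation of $Z$.  The
twistor lift equation is $\partial_2x=j(x,y)\partial_1x$.  After it is
used to eliminate $\Delta x$, the equation $T=0$ expresses $\Delta y$
as a quadratic form in first derivatives.  Dilating the target
coordinates turns these into small perturbations of the
Cauchy--Riemann and Laplace equations.  The implicit function theorem
in $C^{1,1/2}\times C^{2,1/2}$ on a disc now gives solutions with
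prescribed $1$-jet at the centre, and they are smooth by elliptic
regularity.
\end{proof}

Thus the curvature of \eqref{eq:lax} is $-\eta(T)$, and $\eta$ is the
characteristic element of \cite{Mar}.  For $j\in Z$, let
$\fa_j\subset\End(E_j)$ be the complex Lie algebra generated by the
values at $j$ of $\eta$ and all its covariant derivatives.  On a dense
open set, these algebras have locally constant dimension and form a
parallel bundle $\fa$.

A zero-curvature representation with values in a solvable algebra is
no more than a chain of conservation laws.  We therefore call a Lax
connection \emph{essential} if, on a dense open subset of $Z$, $\eta$
maps no de~Rham factor of the vertical space into the radical of
$\fa$.  If the fibre of $Z$ is a circle or an irreducible symmetric
space, this just says that $\fa$ is not solvable.

\begin{thm}
\label{th:main}
Let $Z$ be an irreducible twistor bundle over a non-flat Riemannian
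manifold $N$.  Then $Z$ carries an essential Lax connection if and
only if either
\begin{enumerate}
\item $Z$ is admissible, and so is locally $4$-symmetric or locally
some $Z_{a,b}(M)$; or
\item $N$ is hyperk\"ahler and $Z$ is its $2$-sphere of parallel
complex structures.
\end{enumerate}
\end{thm}

Over a flat $N$, every twistor bundle is admissible and
Theorem~\ref{th:lax} applies.

Sufficiency is quickly settled.  In case (1), the proof of
Proposition~\ref{pr:list} shows that, for generic $\lambda\in S^1$,
$\g_\lambda$ is the complexified isometry algebra of a symmetric space
with no flat factor.  It is therefore semisimple and generated by
$\p$.  Since $\fa$ contains $\ad\m$ and $\ad(\m\p)=\ad\p$, the Lax
connection $\alpha_\lambda$ is essential.  In case (2), $R$ has no
component in $\s=\mathfrak{sp}(1)$.  The $\s$-component of
$\lambda^2\alpha_2^{1,0}+\alpha_0+\lambda^{-2}\alpha_2^{0,1}$ is then
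the usual Lax connection for harmonic maps into $S^2$, which is
essential when $\lambda^4\neq1$.

\section{From Lax connections to curvature}
\label{sec:proof}

We now prove necessity in Theorem~\ref{th:main}.  The main task is to
show that every non-empty open subset of $N$ contains another on which
(1) or (2) holds.  So we may shrink $N$ and suppose that $R\neq0$.

We may also suppose that $\s$ and the values of $R$ and its covariant
derivatives span a bundle of constant rank.  This bundle is parallel,
so its fibre is $\k$ by the Ambrose--Singer theorem.  Hence the fields
$X\in\p$ and $\xi\in\s$ are bracket generating on $F$.  By Chow's
theorem, their integral curves connect any two points of a connected
open set $O\subset F$.  We shrink $O$ as needed.

Over $O$, the operators $L$ act on each simple quotient of $\fa$ and
still satisfy \eqref{eq:rel}.  The heart of the matter is:

\begin{prop}
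\label{pr:key}
For each simple quotient of $\fa$, one of the following holds on a
smaller $O$, for all $X\in\p^+$ and $\bar Y\in\p^-$.
\begin{enumerate}
\item[(a)] There are a non-zero $K$-submodule $V\subset\p^\C$ and a
constant $\lambda_0$, $\lambda_0^4\neq1$, such that
$r_{\lambda_0}(X,\bar Y)V=0$ whenever $r=\nabla_WR$, $W\in\p$, or
$r=\xi\cdot R$, $\xi\in\s'$.
\item[(b)] In the quotient, $\eta$ vanishes on the centre of $\s$.  If
it does not vanish on some de~Rham factor of $\m$, then the ideal
generated by that factor contains a simple ideal $\ft$ which commutes
with $R_{\lambda_0}(X,\bar Y)$ for some constant $\lambda_0$,
$\lambda_0^4\neq1$.
\end{enumerate}
\end{prop}

\subsection{A graded Lie algebra}

Until Proposition~\ref{pr:key} is proved, $\fa$ denotes the chosen
simple quotient.  Let $\cA=C^\infty(O,\C)$ and let $\cD$ be the Lie
algebra of derivations of $\Gamma(\fa)$ that are first order operators
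with scalar symbol.  It is the space of sections of a vector bundle,
and its elements of order zero are the sections of $\fa$.  It is
spanned over $\cA$ by iterated brackets of the \emph{generators}
$L_X$, $L_U^\pm$ and $L_\xi$, $\xi\in\h$.  Hence an $\cA$-module of
sections of $\fa$ that is normalised by the generators is an ideal in
each fibre.  In particular, it is zero if it is nilpotent.

Let $\f$ be the abstract complex Lie algebra generated by $\h$ and the
$\h$-modules $\p^\pm$ and $\m^\pm\cong\m^\C$, subject to
\eqref{eq:rel} with $R$ replaced by $0$.  It has two gradings.  The
\emph{weight} counts letters from $\p^\pm$, and we write $\f_d$ for
the part of weight $d$.  The \emph{degree} is $0$ on $\h$, $\pm1$ on
$\p^\pm$ and $\pm2$ on $\m^\pm$.

Let $\n^\pm$ be generated by $\p^\pm$ and $\m^\pm$.  Induction on the
length of a bracket gives
$[\p^\mp+\m^\mp,\n^\pm]\subset\n^\pm+\h^\C+\p^\mp$.  Thus
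$\f=\n^-\oplus\h^\C\oplus\n^+$, and so
\begin{equation}
\label{eq:gap}
\f_d\text{ vanishes in all degrees $e$ with }|e|<d.
\end{equation}

Introduce the twisted loop spaces
\[
\hk=\bigoplus_{k\text{ even}}\lambda^k\k_{(k)},\qquad
\hp=\bigoplus_{k\text{ odd}}\lambda^k\p_{(k)},
\]
where the subscript $(k)$ denotes the $i^k$-eigenspace of $j_0$, and
define $\hs\subset\hk$ likewise.  They are free modules of finite rank
over $\C[\mu^{\pm1}]$, where $\mu=\lambda^4$.  There are natural
graded maps $\f_0\to\hk$ and $\f_1\to\hp$.  By the decomposition of
$\f$, these are bijective in degrees $0,\pm2$ and $\pm1$ respectively.

Only \eqref{eq:relb} involves $R$.  So we also have $\f_0$-equivariant
maps $\f_0\to\cD$ and $\f_1\to\cD$, whose images we call $\fe$ and
$\q$.  The symbol of an operator in $\fe$ or $\q$ is the value at
$\lambda=1$ of the corresponding loop.

We are going to split $\q$ into commuting parts, supported at $\mu=1$
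and away from $\mu=1$.  Given $\nu\geq1$ and a polynomial $\chi(\mu)$
with $\chi(1)\neq0$, put
\[
\hp^0=\hp/(\mu-1)^\nu\hp,\qquad\hp'=\hp/\chi\hp.
\]
Let $\m'=\m\cap\s'$ if $\s'\neq0$, and $\m'=\m$ otherwise.

\begin{lemma}
\label{lem:flip}
Let $B\subset\hp^0\otimes\hp'$ be a subspace stable under the action
of $\lambda^{\pm2}\m'$ on each factor separately.  Suppose that $B$
contains
\begin{equation}
\label{eq:B}
\lambda X\otimes\lambda^{-1}\bar Y-\lambda^{-1}\bar Y\otimes\lambda X
\end{equation}
for all $X\in\p^+$, $\bar Y\in\p^-$.  Then $B=\hp^0\otimes\hp'$.
\end{lemma}
\begin{proof}
For a basis $U_a$ of $\m'$, the operator $\Omega=\sum U_a^2$ is
invertible by Lemma~\ref{lem:str}.  The algebra generated by
$\lambda^{\pm2}\m'$ contains $\Omega$ and $\mu^{\pm1}\Omega$.  So $B$
is stable under the multiplications $\mu_1^{\pm1}$, $\mu_2^{\pm1}$ on
the two factors.

Apply $\lambda^{-2}U\otimes\lambda^2U$ to \eqref{eq:B}, and add
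\eqref{eq:B} for the pair $U\bar Y\in\p^+$, $UX\in\p^-$.  The result
is
\[
(1-\mu_1^{-1}\mu_2)(\lambda U\bar Y\otimes\lambda^{-1}UX)\in B.
\]
The first factor is invertible, so
$\lambda U\p^-\otimes\lambda^{-1}U\p^+\subset B$.

The submodule of $\hp$ generated by $\lambda^{\pm1}U\p^\mp$ is the
loop space of a $j_0$-stable, $\m'$-stable subspace of $\p^\C$
containing $U\p$.  Take $U=z$ if $\s'=0$.  Otherwise take $U$ with a
non-zero component in every simple ideal of $\s'$, so that $\s'$ acts
trivially on the quotient by that subspace.  In both cases the
subspace is $\p^\C$.
\end{proof}

\subsection{Fibres with a semisimple factor}
\label{sec:ss}

Suppose that $\s'\neq0$.  Terms involving $z$ are to be omitted when
$\s$ has no centre.  Let $\tilde\fl\subset\f_0$ be generated by the
two copies of $\m'$.  It maps onto $\hs$, and we call its image in
$\cD$ simply $\fl$.

\begin{lemma}
\label{lem:van}
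Let $\tilde\fl$ act on the sections of a vector bundle over $O$ by
first order operators with the same scalar symbols as in $\cD$.  Let
$v$ be a section annihilated by all elements of the enveloping algebra
$\mathcal{U}(\tilde\fl)$ of sufficiently negative degree, or by all
those of sufficiently positive degree.  Then $\tilde\fl v=0$.
\end{lemma}
\begin{proof}
We treat negative degrees.  Every element of
$S=\mathcal{U}(\tilde\fl)v$ has the same property as $v$.  Let
$S_u\subset S$ consist of the sections vanishing at $u\in O$.  Given
$x\in\tilde\fl$ and $y\in S_u$, choose $x'\in\tilde\fl$ with the same
symbol as $x$ and of such negative degree that $x'y=0$.  Then $x-x'$
has order zero, so $xy\in S_u$.

Thus $S/S_u$ is a finite-dimensional module.  It is annihilated by the
graded ideal generated by all elements of sufficiently negative
degree.  Since $\hs$ is perfect, this ideal maps onto $\hs$, and so
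contains the generators of $\tilde\fl$.  Hence $\tilde\fl v$ vanishes
at every $u$.
\end{proof}

The lemma applies to the image of any graded $\tilde\fl$-module that
vanishes in degrees $0$ and $\pm1$, since the positive and negative
parts of such a module are submodules.  We draw four consequences.

First, let $C\subset\q$ be the image of $\ker(\f_1\to\hp)$.  It
consists of operators of order zero, $\q/C$ is a quotient of $\hp$,
and $[\fl,C]=0$.

Second, for $U\in\m'$, the brackets $[L_z^+,L_U^+]$ and
$[L_z^-,L_U^-]$ come from $\ker(\f_0\to\hk)$ and so commute with
$\fl$.  They depend equivariantly on $U$, and $\m'=[[\m',\m'],\m']$,
so they vanish.  Thus $L_z^\pm$ are central in
$\fe=\fl+L_{\h^\C}+\C L_z^++\C L_z^-$, and $\fl$ is an ideal of $\fe$.
As $\m'\p=\p$, it follows that
\[
\q=[\fl,\q].
\]

Third, the image of $\ker(\tilde\fl\to\hs)$ commutes with $\fl$ and
maps $\q$ into $C$.  It therefore commutes with $[\fl,\q]=\q$, spans
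an abelian ideal of $\fa$, and vanishes.  So we have a surjective
homomorphism $\rho:\hs\to\fl$.  Put
\[
\ii_k=\rho((\mu-1)^k\hs),\qquad\ii=\ii_1,\qquad\q_k=(\ad\ii)^k\q.
\]
Here $\ii$ is the part of $\fl$ of order zero and the $\ii_k$ form its
lower central series.  In $\q/\q_1$, the $L_X$ span an
$\s'$-submodule.  It is generated by either of $\p^\pm$, so it is also
stable under $L_z^\pm$ and is all of $\q/\q_1$.  Hence $\q_1$ is the
part of $\q$ of order zero.

Fourth, put $\cW_0=\cA\fe$ and $\cW_1=\cW_0+\cA\q$, and shrink $O$ so
that these have constant rank.  There are equivariant maps
$\f_2\to\cD/\cW_0$ and $\f_3\to\cD/\cW_1$, and \eqref{eq:gap} yields
\begin{equation}
\label{eq:qq}
[\fl,[\q,\q]]\subset\cW_0,\qquad[\fl,[\q,[\q,\q]]]\subset\cW_1.
\end{equation}
Since $\q=[\fl,\q]$, the Jacobi identity now gives
$[\q,[\q,\q]]\subset\cW_1$.  Therefore $\cD=\cW_1+\cA[\q,\q]$ and
$[\ii,\cD]\subset\cW_1$.  Taking parts of order zero and iterating, we
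get
\begin{equation}
\label{eq:iD}
[\ii_k,\cD]\subset\cA(\ii_k+\C\eta(z)+\q_k).
\end{equation}

\begin{lemma}
\label{lem:nonnil}
No $\ii_k$ vanishes on a non-empty open subset of $O$.
\end{lemma}
\begin{proof}
Work on such a subset.  If $\ii=0$, then $\q_1=0$, so that $\eta(z)$
commutes with all generators.  Then $\eta=0$, which is absurd.

So suppose that $\ii_{k+1}=0$ and that $x\in\ii_k$ has $x(u)\neq0$.
Since $(\mu-1)^{k+1}\hp=((\mu-1)^{k+1}\hs)\hp$, we have
$\q_{k+1}\subset C$.  By \eqref{eq:iD}, $(\ad x(u))^2$ maps $\fa_u$
into $C(u)$, and so $(\ad x(u))^3=0$.  The Jacobson--Morozov theorem
provides $h\in[x(u),\fa_u]$ with $[h,x(u)]=2x(u)$.  Hence
$x(u)=y(u)$ for some $y\in C$.

By \eqref{eq:qq}, $[y,\q]=[\fl,[y,\q]]$ lies in
$\cA(\ii+\C\eta(z))$, whence $[y,\q_k]\subset\cA\ii_{k+1}=0$.  Thus
$x(u)=y(u)$ commutes with the values at $u$ of $\ii_k$, $\eta(z)$ and
$\q_k$.  By \eqref{eq:iD} it commutes with $h$, a contradiction.
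\end{proof}

\begin{lemma}
\label{lem:fin}
On a smaller $O$, there are $\nu$ and $\chi$, with $\chi(1)\neq0$,
such that $\rho((\mu-1)^\nu\chi\,\hs)=0$.  Moreover, an element of
$\ii_\nu$ that vanishes at one point is zero.
\end{lemma}
\begin{proof}
Fix $u$.  For each $x$ in a $\C[\mu^{\pm1}]$-basis of $(\mu-1)\hs$,
there is a non-zero polynomial $f$ of degree at most $\dim\fa$ with
$\rho(fx)(u)=0$.  Bracket with $(\mu-1)\hs$ and multiply these
polynomials together.  We obtain a polynomial $\chi_u\neq0$, of degree
bounded independently of $u$, such that $\rho(\chi_u\hs)$ has order
zero and vanishes at $u$.  Its derived algebra $\rho(\chi_u^2\hs)$
vanishes to second order.  Hence the submodule
$S=[\rho(\chi_u^2\hs),\q]$ of $\q$ vanishes at $u$.

Choose $\nu\geq2\deg\chi_u$ for all $u$, and shrink $O$ so that the
span of $\ii_\nu$ has a frame chosen from $\ii_\nu$.  Given $u$, take
$\chi$ with $\chi(1)\neq0$ and $\chi_u^2\mid(\mu-1)^\nu\chi$, and put
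$\fb=\rho(\chi\hs)$.  Then $[\ii_\nu,\fb]$ vanishes at $u$.  So does
$[\ii_\nu,[\fb,[\fb,\q]]]$: modulo $S$, the actions of $\ii_\nu$ and
$\fb$ on $\q$ commute and their product maps into $C$.

The symbols of $\fb$, $[\fb,[\fb,\q]]$ and $L_z^+$ span
$(\s\oplus\p)^\C$.  So the coefficients of any element of $\ii_\nu$ in
our frame have zero derivative at $u$ along $\s\oplus\p$.  As $u$ is
arbitrary, they are constant.  Both claims follow, with the $\chi$
attached to any one point.
\end{proof}

Put $\fl^0=\rho(\chi\hs)$ and $\fl'=\ii_\nu$.  These are commuting
perfect ideals with sum $\fl$, and $\fl'\neq0$ by
Lemma~\ref{lem:nonnil}.  Put $\q^0=[\fl^0,\q]$ and $\q'=[\fl',\q]$, so
that $\q=\q^0+\q'$.  Modulo $C$, these are quotients of $\hp^0$ and
$\hp'$.  The space $\q$ is finite-dimensional, being a quotient of
$\fl\otimes(\q/C)$.  Moreover,
\[
[\fl',\q^0]=[\fl^0,[\fl',\q^0]]\subset[\fl^0,C]=0,
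\]
and similarly $[\fl^0,\q']=0$.

We shall use Simons' theorem \cite{Sim,Olm} in the following form:
\emph{if a compact connected group of orthogonal transformations is
irreducible but not transitive on the unit sphere, then it fixes every
algebraic curvature tensor with values in its Lie algebra.}

\begin{lemma}
\label{lem:sep}
$[\q^0,\q']=0$.
\end{lemma}
\begin{proof}
View $\cD$ as a module over
$(\hs/(\mu-1)^\nu\hs)\oplus(\hs/\chi\hs)$.  Call an irreducible module
\emph{mixed} if it is a composition factor of $\hp^0\otimes\hp'$.
Both summands of the algebra act non-trivially on such a module.  Let
$\cN$ be the sum of all finite-dimensional submodules of $\cD$ with no
mixed composition factor.  It contains $[\q^0,\q^0]$, $[\q',\q']$ and
$[C,\q]$.

We claim that it also contains $L_{R(X,\bar Y)}$.  This operator lies
in a quotient of $\cR^*\otimes\fe$, where $\hs$ acts on $\cR^*$ by
evaluation at $\lambda=1$.  The non-trivial composition factors of
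$\fe$ are simple ideals of $\s'$, evaluated at some $\lambda$.  So a
mixed factor can occur only if $\p^\C$ contains the adjoint module of
a simple ideal and also shares an irreducible $\s'$-summand with
$\cR^\C$.

Suppose that $\p^\C$ contains an adjoint module.  By irreducibility of
$Z$, each $K$-irreducible summand $\p_i$ of $\p$ has the form
$\ft\otimes\R^k$, with $\ft$ a simple ideal of $\s'$, and $K$
preserves the decomposable tensors.  If $K$ is not transitive on the
sphere of $\p_i$, it fixes the corresponding part of $\cR$.  If it is
transitive, then $k=1$ and $\ft=\so(3)$, and the curvature tensors on
$\p_i$ form summands of dimensions $1$ and $5$.  In neither case does
$\cR^\C$ contain an adjoint module.  This proves the claim.

The bracket thus induces an equivariant map
$\hp^0\otimes\hp'\to\cD/\cN$ whose kernel contains \eqref{eq:B}, by
\eqref{eq:relb}.  Lemma~\ref{lem:flip} gives $[\q^0,\q']\subset\cN$.
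But $\q^0=[\fl^0,\q^0]$ and $\q'=[\fl',\q']$ have no trivial
quotients, so every irreducible quotient of $\q^0\otimes\q'$ is mixed.
Hence $[\q^0,\q']=0$.
\end{proof}

\subsection{Circle fibres}

Now suppose that $\s=\R z$.  The operators $P=\ad L_z^+$ and
$Q=\ad L_z^-$ commute, annihilate every $L_\xi$, $\xi\in\k$, and
satisfy $PQL_X=-L_X$.  So there is an $\h$-equivariant surjection
$\rho:\hp\to\q$ with $\rho(\lambda^{\pm1}X)=L_X$ for $X\in\p^\pm$,
which intertwines $\lambda^2z$ with $P$ and $\lambda^{-2}z$ with $Q$.

The operator $P-Q=2\ad\eta(z)$ is $\cA$-linear.  On a smaller $O$,
$\cD$ is the direct sum of the kernel and the image of $(P-Q)^\nu$,
for large $\nu$.  Write $\rho=\rho^0+\rho'$ accordingly, with images
$\q^0$ and $\q'$.  Then $\rho^0$ factors through $\hp^0$ and $\q'$ has
order zero.

\begin{lemma}
\label{lem:circ1}
$\q'\neq0$.
\end{lemma}
\begin{proof}
Suppose that $\rho=\rho^0$.  For $y_1,y_2,y_3\in\hp$, the expression
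$R_\lambda(y_1,y_2)y_3$ is a $\hp$-valued function on $O$.  Define
\[
\delta(y_1,y_2,y_3)=[[\rho y_1,\rho y_2],\rho y_3]
+\rho\bigl(R_\lambda(y_1,y_2)y_3\bigr)
-L_{(\nabla_{y_3(1)}R)(y_1(1),y_2(1))},
\]
where $\rho$ is extended $\cA$-linearly.  Since $z$ is central in $\k$
and annihilates $\cR$, the map $\delta$ intertwines the actions of
$\lambda^{\pm2}z$ on $\hp^{\otimes3}$ with $P$ and $Q$.  It is skew in
$y_1,y_2$, and its cyclic sum vanishes by the Jacobi identity and the
two Bianchi identities.  By \eqref{eq:relb} and \eqref{eq:r11}, it
vanishes when $(y_1,y_2)=(\lambda X,\lambda^{-1}\bar Y)$.

So $\delta$ is defined on the weight $3$ part of the free Lie algebra
on $\hp$, modulo the $\f_0$-stable ideal generated by the
$[\lambda X,\lambda^{-1}\bar Y]$.  That space is a quotient of $\f_3$.
By \eqref{eq:gap}, it is spanned by elements killed by a power of $P$
or of $Q$.  However, $\delta$ factors through $(\hp^0)^{\otimes3}$,
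where $\lambda^{\pm2}z$ have eigenvalues among $\pm i,\pm3i$.  Hence
$\delta=0$.

Put $\q_k=\rho((\mu-1)^k\hp)$.  We have shown that
$[[\q_k,\q_l],\q_m]\subset\cA\q_{k+l+m}$ whenever $k+l+m\geq1$.  It
follows that $\cA(\q_1+[\q,\q_1])$ is nilpotent and normalised by the
generators.  So $\q_1=0$, and $\eta(z)$ commutes with all generators.
Thus $\eta=0$, which is absurd.
\end{proof}

\begin{lemma}
\label{lem:circ2}
$[\q^0,\q']=0$, and $\rho'$ factors through $\hp'$ for some $\chi$
with $\chi(1)\neq0$.
\end{lemma}
\begin{proof}
Let $\gamma\subset O$ be an integral curve of $z$.  On $1$-jets of
elements of $\cD$ along $\gamma$, the equation $PQy=-y$ is a regular
linear ordinary differential equation.  So the $1$-jets of $\q'$ along
$\gamma$ form a finite-dimensional space, on which $P-Q$ is
invertible.  That space is therefore a quotient of $\hp'$ for a
suitable $\chi$.

Restrict \eqref{eq:relb} to $\gamma$ and decompose into joint
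generalised eigenspaces of $P$ and $Q$.  The right side has
eigenvalues $(0,0)$.  The bracket of generalised $P$-eigenvectors with
eigenvalues $s$ and $t$ has eigenvalues
\[
(s+t,\ -s^{-1}-t^{-1}),
\]
and these determine $\{s,t\}$ unless $s+t=0$.  The eigenvalues of $P$
are $\pm i$ on $\hp^0$ and differ from $\pm i$ on $\hp'$.  So the
terms in $[\q^0,\q']$ vanish separately.  That is, the kernel $B$ of
the bracket along $\gamma$, as a map on $\hp^0\otimes\hp'$, contains
\eqref{eq:B}.

Let $P_1,P_2$ be the actions of $\lambda^2z$ on the two factors.  Then
$B$ is stable under the invertible operators $P_1+P_2$ and
$P_1^{-1}+P_2^{-1}$, and so under all symmetric polynomials in
$P_1,P_2$.  As the spectra are disjoint, there is a polynomial $f$
with $f(P_1)=P_1$ and $f(P_2)=0$.  So $B$ is stable under
$P_1=f(P_1)+f(P_2)$, and under $P_2$.  Lemma~\ref{lem:flip} shows that
$[\q^0,\q']$ vanishes on $\gamma$, and hence on $O$.

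Finally, consider the set of points at which all of $\rho'(\chi\hp)$
vanishes.  It contains $\gamma$.  It is invariant under the flow of
$z$, by uniqueness for $PQy=-y$, and under the flows of $X\in\p$,
since $[\q^0,\q']=0$.  So it is all of $O$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:key}}

In both cases we can write $L_X=L_X^0+L_X'$ with $L_X^0\in\q^0$ and
$L_X'\in\q'$.  Moreover, $\q'$ commutes with $\q^0+\fl^0$, whose
symbols fill $(\p\oplus\s')^\C$.  Here $\fl^0=0$ for circle fibres.

Suppose that $\q'\neq0$.  Let $S=\q'$ if $\s$ is semisimple, and
otherwise let $S$ be a non-zero eigenspace of $\ad L_z^+$ in $\q'$.
Then $S$ is an $\fe$-module.  Its elements satisfy linear homogeneous
first order equations along the integral curves of $\p$ and $\s$, so
evaluation at any point of $O$ is injective on $S$.

In the setting of Section~\ref{sec:ss}, we have $S\not\subset C$.  For
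semisimple $\s$, this is because $\q'=[\fl',\q']$.  Otherwise $C=0$:
indeed $\ad L_z^+\ad L_z^-=-1$ on $\q$, while $C$ is spanned by
elements killed by a power of one of the two factors.  So, in all
cases, $S$ shares a composition factor with $\hp'$.  Such a factor is
a $K$-submodule $V\subset\p^\C$ on which $\f_0$ acts by evaluation at
some $\lambda_0$ with $\lambda_0^4\neq1$.

For $y\in S$, \eqref{eq:relb} gives
\[
[L_{R(X,\bar Y)},y]=-[[L'_X,L'_{\bar Y}],y].
\]
Bracket this with an element of $\q^0+\fl^0$.  The right side is
annihilated.  On the left, only the coefficients of $R$ are
differentiated, since $[L_\xi,y]\in S$ for constant $\xi\in\k$.  Thus
$[L_{r(X,\bar Y)},y]=0$ for $r=\nabla_WR$ and $r=\xi\cdot R$,
$\xi\in\s'$.  Evaluate at a point, pass to $V$ and use \eqref{eq:r11}
to obtain (a).

If $\q'=0$, then $\s'\neq0$ by Lemma~\ref{lem:circ1}.  Now $\fl'$
commutes with $\q$ and is normalised by $\fe$, so it spans $\fa$.
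Operators of order zero that commute with $\fl'$ therefore vanish,
giving $\eta(z)=0$ and $\ii\cap\fl^0=0$.  So, if $\eta$ is non-zero on
a de~Rham factor, then $\fl'$ has as a composition factor a simple
ideal $\ft$ belonging to that factor, evaluated at some $\lambda_0$
with $\lambda_0^4\neq1$.  By \eqref{eq:relb},
$[L_{R(X,\bar Y)},\fl']=0$.  Evaluation is injective on $\fl'$ by
Lemma~\ref{lem:fin}, and (b) follows.\qed

\subsection{Curvature tensors}

We need one more piece of algebra.  Call a tensor even or odd
according to its sign under $\theta$.

\begin{lemma}
\label{lem:form}
Let $r$ be a symmetric bilinear form on $\k$, all of whose
$K$-translates vanish on $\h\times\h$.  Suppose that $\s$ is
semisimple or that $r\in\cR$.  Then $r$ is odd and $\s\cdot r=0$.
\end{lemma}
\begin{proof}
Let $S$ be the span of the translates of $r$ by $K$ and $\theta$.
Since $\m$ reverses parity, it is enough to show that an even
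$r'\in S$ is zero.  For $U\in\m$ and $A\in\h$,
\[
0=(U\cdot U\cdot r')(A,A)=2r'([U,A],[U,A]).
\]

Let $\s$ be semisimple.  By Kostant's convexity theorem \cite{Kos},
the projection of an isotropy orbit in $\m$ to a maximal abelian
subspace is the convex hull of a Weyl group orbit, and so contains
$0$.  Thus each element of $\m$ is orthogonal to some maximal abelian
subspace, and so lies in $[U,\h]$ for a regular $U$ in that subspace.
Hence $r'=0$.

Otherwise $r'\in\cR$.  Being even and zero on $\h\times\h$, it has
type $(4,0)+(0,4)$ by the Bianchi identity.  For $X_i\in\p^+$ and
$\bar Y\in\p^-$, the equation $z\cdot r'=0$ gives
$r'(X_1,X_2,X_3,z\bar Y)=0$, and again $r'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{pr:key} to each simple quotient of $\fa$ in
turn.  Either (a) holds for one of them or (b) holds for all.  In the
second event, since the Lax connection is essential, $\s$ is
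semisimple and the conclusion of (b) holds for every de~Rham factor.

\emph{The split case.}  Let $r$ be $\nabla_WR$ with $W\in\p_i$, or
$\xi\cdot R$ with $\xi\in[\k_i,\k_i]$.  Then one of $r_1,r_2$ is zero.

Under (a), we may suppose that $V\subset\p_1^\C$.  An element of
$\k^\C$ that annihilates $V$ also annihilates $\bar V\cong V^*$, and
so $\p_1$.  The $\p_1$-components of $X$ and $\bar Y$ are arbitrary,
so \eqref{eq:rl} gives
\begin{equation}
\label{eq:split}
(1+c)r_1+(1-c)\theta r_2=0,\qquad c\neq\pm1.
\end{equation}
Under (b), $\k_1$ is semisimple, since a central $\xi\in\k_1$ gives a
central $\xi-\theta\xi\in\s$.  Differentiating the conclusion of (b)
gives the $\ft$-component of \eqref{eq:split} for each simple ideal
$\ft$ of $\k_1$, with $c$ depending on $\ft$.

Either way, $r=0$.  Now $R_i$ is a form on $\k_i$, so it is
annihilated by the centraliser of $\k_i$ in $\k$.  Therefore
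$\k\cdot R=0$ and $\nabla R=0$, and $Z$ is admissible.

\emph{$K$ irreducible but not transitive on the sphere.}  By Simons'
theorem, $K$ fixes $\cR$.  So $N$ is Einstein, of dimension at least
$4$, and has constant scalar curvature.  Each $\nabla_WR$ is
$K$-invariant with zero scalar curvature, and so vanishes as in the
proof of Proposition~\ref{pr:list}.  Thus $Z$ is admissible.

\emph{$K$ transitive, case \textup{(a)}.}  Now $\k^\C$ acts faithfully
on $V$.  By \eqref{eq:r11}, the tensors $\nabla_WR$ and $\xi\cdot R$,
$\xi\in\s'$, vanish on $\h\times\h$.  This holds on $O$ and so, by
analyticity along the fibres of $F$, for all $K$-translates.  By
Lemma~\ref{lem:form}, these tensors are odd and $\s$-invariant.
Complete reducibility gives $\s'\cdot R=0$, so that $\s\cdot R=0$.

Let $t:\p\to\cR$ be any tensor with odd values that satisfies the
second Bianchi identity.  Odd curvature tensors have type
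$(3,1)+(1,3)$.  Applying the identity to $\bar W,X_1,X_2$ therefore
gives
\[
t(\bar W)(X_1,X_2,X_3,\bar Y)=0,\qquad
X_i\in\p^+,\quad\bar W,\bar Y\in\p^-.
\]
This applies to $\nabla R$ and, for $U\in\m$, to $U\cdot\nabla R$,
which is the tensor $W\mapsto-\nabla_{UW}R$.  Since $\m\p^-=\p^+$, the
$(3,1)$-part of $\nabla_WR$ vanishes for all $W$.  So $\nabla R=0$ and
$Z$ is admissible.

\emph{$K$ transitive, case \textup{(b)}.}  Among the groups transitive
on spheres \cite[7.13]{Bes}, only $\mathrm{SO}(4)$ has two isomorphic
simple factors, and it contains $j_0$.  So every simple ideal of $\s$
is $\theta$-stable, and (b) gives $R(\h,\h\cap\s)=0$ for $R$ and all
its translates.

Write $\k=\s\oplus\fc$ as a sum of ideals, so that $\fc\subset\h$.
The conjugates of $\h\cap\s$ span $\s$, whence $R(\fc,\s)=0$.  By
Lemma~\ref{lem:form}, the restriction of $R$ to $\s\times\s$ is
invariant, and so is a combination of the Killing forms of the simple
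ideals.  Each of these ideals meets $\h$, so the restriction is zero.

Thus the local holonomy algebra is $\fc$, and it commutes with every
$j\in Z_x$.  As $K$ is irreducible, $\p$ is a sum of isomorphic
irreducible $\fc$-modules.  Since $R\neq0$, there is only one, by the
de~Rham theorem.  Its commutant is a division algebra containing the
semisimple algebra $\s$, and so is the quaternions.  This is
alternative (2).

\emph{Conclusion.}  On the original $N$, each point of a dense open
set has a neighbourhood on which (1) or (2) holds.  Both imply that
$\s\cdot R=0$ and that the Ricci tensor is parallel, so these hold
everywhere.  If the Ricci tensor is non-zero, then (2) never occurs
and $\nabla R=0$.  If it is zero, the admissible neighbourhoods are
flat, so (2) occurs somewhere and $R$ commutes with $Z$ everywhere.
Then (2) holds on $N$.
\end{proof}

\section{Examples}

\subsection{Hamiltonian stationary Lagrangian surfaces}

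Let $(N,J^N)$ be a K\"ahler surface and $Z$ the circle bundle of
complex structures that anti-commute with $J^N$.  The computation of
\cite[\S5.1.3]{BurKhe} uses only the K\"ahler condition.  It
identifies the conformal immersions having a vertically harmonic
twistor lift in $Z$ with the Hamiltonian stationary Lagrangian
surfaces.  Here $Z$ is irreducible and $\s=\R J^N$ always annihilates
$R$.  Hence:

\begin{thm}
The equation of Hamiltonian stationary Lagrangian surfaces in a
non-flat K\"ahler surface $N$ has an essential Lax connection if and
only if $N$ is locally symmetric.  In that case it has one with a
spectral parameter.
\end{thm}

The bundle $Z$ is $4$-symmetric only when $N$ is also Einstein, as is
assumed in \cite{HelRom} and, tacitly, in \cite[\S5.1.3]{BurKhe}.  The
remaining spaces are the products of surfaces of constant curvatures
$a\neq b$, whose Hamiltonian stationary spheres were determined by
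Castro--Torralbo--Urbano \cite{CasTorUrb}.

For these, Theorem~\ref{th:lax} takes a very concrete form.  Pull back
unitary coframes $\epsilon_1,\epsilon_2$ of the factors, with
$\d\epsilon_k=-i\gamma_k\wedge\epsilon_k$.  Along a conformal
Lagrangian immersion we can arrange that
$\bar\epsilon_2=\epsilon_1^{1,0}-\epsilon_1^{0,1}$.  Then
$\beta=\gamma_1+\gamma_2$ is a constant multiple of the Maslov form.
Put
\begin{gather*}
\epsilon_\lambda=\lambda\epsilon_1^{1,0}+\lambda^{-1}\epsilon_1^{0,1},
\qquad
\epsilon_\lambda^*=\lambda(\bar\epsilon_1)^{1,0}
+\lambda^{-1}(\bar\epsilon_1)^{0,1},\\
\gamma_\lambda=\half(\gamma_1-\gamma_2+\lambda^2\beta^{1,0}
+\lambda^{-2}\beta^{0,1}),\qquad
a_\lambda=\tfrac{a+b}{2}+\tfrac{a-b}{4}(\lambda^2+\lambda^{-2}).
\end{gather*}
The immersion is Hamiltonian stationary, $\d{*\beta}=0$, exactly when
\[
\d+\frac12\begin{pmatrix}
i\gamma_\lambda&\epsilon_\lambda\\
-a_\lambda\epsilon_\lambda^*&-i\gamma_\lambda
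\end{pmatrix}
\]
is flat for all $\lambda$.

\begin{rem}
These surfaces also show that both hypotheses of
Theorem~\ref{th:main} are needed.  In any K\"ahler--Einstein surface,
the Maslov form is closed, so $\d+\beta^{1,0}$ is an abelian Lax
connection with $\eta$ injective.  Over a product of two such
surfaces, with the reducible bundle $Z_1\times Z_2$, the connection
$\d+A_1\beta_1^{1,0}+A_2\beta_2^{1,0}$ is a Lax connection for any
constant matrices $A_1,A_2$.  It is essential when they generate
$\mathfrak{sl}(2,\C)$.
\end{rem}

\subsection{The full twistor space}

Let $N$ be oriented and take $Z=J_+(N)$, the component of positive
complex structures.  If $\dim N\geq6$, then $\s=\so(\p)$.  If
$\dim N=4$, then $\s=\Lambda^2_+$, which annihilates $R$ exactly when
$N$ is Einstein with $W^+=0$.  Theorem~\ref{th:main} therefore gives:

\begin{thm}
Let $N$ be oriented and non-flat, of even dimension at least $4$.
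Then $J_+(N)$ carries an essential Lax connection if and only if one
of the following holds:
\begin{enumerate}
\item $N$ has constant sectional curvature;
\item $\dim N=4$ and, with the opposite orientation, $N$ is K\"ahler
of constant holomorphic sectional curvature;
\item $\dim N=4$ and $N$ is hyperk\"ahler with the given orientation.
\end{enumerate}
\end{thm}

In dimension $4$, the first two cases are those of the surfaces with
holomorphic mean curvature vector studied in \cite{Has,BurKhe}.  Note
that homogeneity of $Z$ is not enough.  The isometry group of the
symmetric space $S^3\times\R$ is transitive on $J_+(S^3\times\R)$, yet
there is no essential Lax connection.

\section{Prospects}

Theorem~\ref{th:main} concerns Lax connections that are defined for
all twistor lifts, including at points where $\d\phi=0$.  It says
nothing about connections that become singular there, such as those
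built from the conformal Gauss map of an immersion.  It would be
interesting to know whether these lead to further ambient spaces.

For $Z_{a,b}(M)$, the algebras $\g_\lambda$ degenerate at the zeros of
$a_\lambda$ and $a_{i\lambda}$.  The loop group factorisations behind
Weierstrass formulae and finite type solutions will have to take
account of these points, and we have not attempted this here.

\end{document}
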